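\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Approximating the Minimum-Volume Bounding Box\\ by Elementary Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Barequet and
Har-Peled that the minimum-volume bounding box of $n$ points in $\R^3$ can
be $(1+\eps)$-approximated in $O(n+1/\eps^{4.5})$ time. Our algorithm takes
$O(n+1/\eps^4)$ time. It computes no convex hull and calls no exact
bounding-box algorithm, and its analysis uses only basic linear algebra.
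The same proof works in every fixed dimension.
\end{abstract}

\section{Introduction}

The subject of this paper is the following task:
\begin{quote}
The input is a set $S\subset\R^3$ of $n$ points and a number $0<\eps\le1$.
The output should be an arbitrarily oriented box containing $S$, whose
volume is at most $1+\eps$ times the least possible.
\end{quote}

Tight oriented boxes serve as cheap substitutes for complicated objects,
for example in collision detection~\cite{GLM96}. In practice they are often
found by heuristics, such as principal component analysis (which can be
arbitrarily far from optimal on point sets~\cite{DKKR09}) or a genetic
search over rotations~\cite{CGM11}. The exact problem is solved in the plane
by rotating calipers~\cite{Tou83}, and in space by an intricate
$O(n^3)$-time algorithm of O'Rourke~\cite{ORo85}.

Barequet and Har-Peled~\cite{BH01} solved the approximate problem in
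$O(n+1/\eps^{4.5})$ time. They round the points to a suitable grid, compute
the convex hull of the result, bound its size by Andrews' theorem on lattice
polytopes~\cite{And63}, and run O'Rourke's algorithm on it. The theory of
coresets~\cite{AHV04,AHV05} later streamlined the first part of this proof.
A coreset of $O(1/\eps)$ points, computed as in~\cite{Cha06}, even improves
the time to $O(n+1/\eps^3)$. On this route, too, the orientation of the box
is found by O'Rourke's algorithm.

The work closest to ours is the second algorithm of~\cite[Section~4]{BH01},
which takes $O(n\log n+n/\eps^3)$ time. It tries $O(1/\eps^3)$ grid vectors
as an edge direction, projects the points along each, and solves the planar
problem exactly. Its analysis compares two grids, and it relies on a box
inscribed in the convex hull (obtained from an inequality between width and
inradius) and on a lemma about projections of rectangles.

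We keep the idea of guessing one edge on a grid, and replace that analysis
by two short computations. A determinant expansion shows that one of
$O(1/\eps^2)$ grid vectors is close to the longest edge of the optimal box
(Lemma~\ref{lem:edge}). A reflection then turns the box onto that vector at
almost no cost (Lemma~\ref{lem:reflect}). Both steps hold in any dimension,
so they also dispose of the planar subproblem. The result is an
$O(n+1/\eps^4)$-time algorithm whose proof depends on no outside result.

The other ingredients are known, and we prove them for completeness.
Lemma~\ref{lem:basis} is Gram--Schmidt with pivoting~\cite{BG65}, a variant
of the constant-factor box of~\cite{BH01}. Lemma~\ref{lem:thin} is the grid
coreset of~\cite{BH01,AHV04}. Thinning the points again after each
projection is an idea from Chan's diameter algorithm~\cite{Cha02}, and the
reflection is Householder's~\cite{Hou58}.

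Section~\ref{sec:notation} fixes the notation, Section~\ref{sec:alg}
contains the entire proof, and Section~\ref{sec:end} closes with a few
remarks.

\section{Notations and Definitions}
\label{sec:notation}

Since the algorithm recurses on the dimension, we work in $\R^d$ for a fixed
$d$. Constants hidden in $O(\cdot)$ depend only on $d$. The model of
computation is the real RAM with square roots and the floor function, as is
usual for grid rounding. We write $|u|$ for the Euclidean length of $u$.

The \emph{width} of a finite set $S$ along a vector $u$, not necessarily of
unit length, is
\[
  w_S(u)=\max_{p,q\in S}\ip{u}{p-q}.
\]
It does not change when $S$ is translated, and it satisfies
$w_S(u+v)\le w_S(u)+w_S(v)$ and $w_S(tu)=|t|\,w_S(u)$. We always translate
$S$ so that it contains the origin $o$. Then
\begin{equation}\label{eq:point}
  |\ip{u}{p}|\le w_S(u)\qquad\text{for all } p\in S,\ u\in\R^d .
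\end{equation}

A \emph{frame} is an orthonormal basis $U=(u_1,\dots,u_d)$. The smallest box
that contains $S$ and has edges parallel to $U$ can be computed in $O(|S|)$
time, and its volume is
\[
  \Vol_S(U)=w_S(u_1)\cdots w_S(u_d).
\]
It is therefore enough to find a good frame. Let $\Opt(S)$ be the minimum of
$\Vol_S(U)$ over all frames; it is attained, by compactness.

Finally, $\delta>0$ denotes a grid size. We assume that $1/\delta$ is an
integer, and that $\delta$ is smaller than a suitable constant depending on
$d$.

\section{An Elementary Approximation Algorithm}
\label{sec:alg}

\subsection{Approximating the Point Set}

We begin by choosing coordinates that fit the shape of $S$.

\begin{lemma}\label{lem:basis}
Let $S\subset\R^d$ consist of $n$ points, with $o\in S$. In $O(n)$ time one
can find either a frame $U$ with $\Vol_S(U)=0$, or a basis
$p_1,\dots,p_d\in S$ of $\R^d$ such that
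\begin{itemize}
\item[(a)] every point of $S$ has the form $\sum_i x_ip_i$ with all
  $|x_i|\le 2^d$, and
\item[(b)] $\Opt(S)\le 2^d\,|\det(p_1,\dots,p_d)|$.
\end{itemize}
\end{lemma}

\begin{proof}
For $i=1,\dots,d$, let $p_i$ be a point of $S$ farthest from the linear span
of $p_1,\dots,p_{i-1}$, and let $h_i$ be its distance from that span. If
some $h_i$ is $0$, then $S$ lies in a hyperplane, and we return a frame
containing its normal.

Otherwise, let $e_1,\dots,e_d$ be the Gram--Schmidt frame of
$p_1,\dots,p_d$. Then $|\det(p_1,\dots,p_d)|=h_1\cdots h_d$, and the choice
of $p_i$ gives $|\ip{e_i}{p}|\le h_i$ for all $p\in S$. Hence
$w_S(e_i)\le2h_i$, which proves (b). For $p=\sum_jx_jp_j\in S$ we have
$\ip{e_i}{p}=x_ih_i+\sum_{j>i}x_j\ip{e_i}{p_j}$. So
$|x_i|\le1+\sum_{j>i}|x_j|$, and downward induction gives
$|x_i|\le2^{d-i}$.
\end{proof}

Suppose that a basis was found. From now on, the \emph{coordinates} of a
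vector $y=\sum_ix_ip_i$ are the numbers $x_i$, and we put
$\|y\|=\max_i|x_i|$. By~\eqref{eq:point}, an error that is small in these
coordinates is small compared with every width of $S$:
\begin{equation}\label{eq:error}
  \|y\|\le\delta\quad\Longrightarrow\quad
  |\ip{u}{y}|\le d\delta\,w_S(u)\quad\text{for all } u .
\end{equation}

\begin{lemma}\label{lem:thin}
In $O(n+1/\delta^{d-1})$ time one can find a subset $Q\subseteq S$ of
$O(1/\delta^{d-1})$ points such that $(1-2d\delta)\,w_S(u)\le w_Q(u)\le
w_S(u)$ for all $u$.
\end{lemma}

\begin{proof}
Group the points of $S$ into columns according to
$(\lfloor x_1/\delta\rfloor,\dots,\lfloor x_{d-1}/\delta\rfloor)$. By
Lemma~\ref{lem:basis}(a), the columns fit in an array of size
$O(1/\delta^{d-1})$. From each nonempty column put in $Q$ a point with the
smallest $x_d$ and a point with the largest $x_d$.

For $p\in S$, the segment between the two points kept from its column
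contains a point $q$ with the same last coordinate as $p$, and then
$\|p-q\|\le\delta$. By~\eqref{eq:error}, the extreme values of
$\ip{u}{\cdot}$ on $S$ and on $Q$ thus differ by at most $d\delta\,w_S(u)$
at each end.
\end{proof}

\subsection{Approximating the Longest Edge}

Let $U=(u_1,\dots,u_d)$ be an optimal frame for $S$. Put $a_k=w_S(u_k)$, and
order the frame so that $a_1$ is the largest of these widths. They are all
positive, since $S$ contains $o$ and a basis.

If the optimal box is thin along $u_k$, then its longest edge may be tilted
only very slightly towards $u_k$. The right scale for this angle is
$a_k/a_1$. Although these ratios are unknown, the required accuracy is
provided by the $O(1/\delta^{d-1})$ grid points on the surface of the
coordinate cube,
\[
  G=\Bigl\{\,g=\textstyle\sum_i x_ip_i \Bigm|
        x_1,\dots,x_d\in\delta\Z,\ \|g\|=1\Bigr\}.
\]

\begin{lemma}\label{lem:edge}
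For some $g\in G$, the unit vector $v=g/|g|$ satisfies
\begin{equation}\label{eq:close}
  \ip{u_1}{v}\ge0\qquad\text{and}\qquad
  |\ip{u_k}{v}|\le\eta\,\frac{a_k}{a_1}\quad(k=2,\dots,d),
\end{equation}
where $\eta=O(\delta)$.
\end{lemma}

\begin{proof}
Let $z$ be the positive multiple of $u_1$ with $\|z\|=1$. Some coordinate of
$z$, say the $j$th, is $\pm1$, so replacing $p_j$ by $z$ leaves
$|\det(p_1,\dots,p_d)|$ unchanged. Write the new matrix in the frame $U$.
The column of $z$ is $(|z|,0,\dots,0)$, and by~\eqref{eq:point} the $k$th
entry of every other column is at most $a_k$ in absolute value. Expanding
along the column of $z$ and using Lemma~\ref{lem:basis}(b), we get
\[
  a_1a_2\cdots a_d=\Opt(S)\le2^d\,|\det(p_1,\dots,p_d)|
  \le c\,|z|\,a_2\cdots a_d,\qquad\text{where } c=2^d(d-1)! .
\]
Hence $|z|\ge a_1/c$.

Round each coordinate of $z$ to the nearest multiple of $\delta$. This gives
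a point $g\in G$ with $\|g-z\|\le\delta$. By~\eqref{eq:error}, for
$\delta\le1/(2cd)$,
\[
  |g|\ge\ip{u_1}{g}\ge|z|-d\delta\,a_1\ge\frac{a_1}{2c}
  \qquad\text{and}\qquad
  |\ip{u_k}{g}|=|\ip{u_k}{g-z}|\le d\delta\,a_k\quad(k\ge2).
\]
Dividing by $|g|$ yields~\eqref{eq:close} with $\eta=2cd\delta$.
\end{proof}

\begin{lemma}\label{lem:reflect}
If a unit vector $v$ satisfies~\eqref{eq:close} with $\eta\le1/d$, then it
is the first vector of a frame $V$ with
$\Vol_S(V)\le(1+d\eta)(1+3\eta)^{d-1}\,\Opt(S)$.
\end{lemma}

\begin{proof}
Expanding $v$ in the frame $U$ and using $a_k\le a_1$, we have
\[
  w_S(v)\le\sum_{k=1}^d|\ip{u_k}{v}|\,a_k\le(1+d\eta)\,a_1\le2a_1 .
\]
Let $m=u_1+v$, so that $w_S(m)\le3a_1$ and $|m|^2=2\ip{u_1}{m}\ge2$. The
reflection
\[
  H(x)=x-\frac{2\ip{x}{m}}{|m|^2}\,m
\]
maps $u_1$ to $-v$, and therefore $V=(v,H(u_2),\dots,H(u_d))$ is a frame.
For $k\ge2$ we have $\ip{u_k}{m}=\ip{u_k}{v}$, and so
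\[
  w_S(H(u_k))\le a_k+|\ip{u_k}{v}|\,w_S(m)
  \le a_k+\eta\,\frac{a_k}{a_1}\cdot3a_1=(1+3\eta)\,a_k .
\]
Multiplying the bounds on the $d$ widths proves the claim.
\end{proof}

\subsection{Computing the Box}

The procedure $\textsc{Frame}(S)$ uses the same $\delta$ at all levels of
the recursion. For $d=1$ it returns a unit vector. For $d\ge2$ it performs
these steps:
\begin{enumerate}
\item Translate $S$ so that $o\in S$, and apply Lemma~\ref{lem:basis}. If
  this gives a frame of volume $0$, return it.
\item Compute the subset $Q$ of Lemma~\ref{lem:thin}.
\item For each $g\in G$, let $v=g/|g|$, project $Q$ orthogonally to a set
  $Q_v$ in the hyperplane $v^\perp\cong\R^{d-1}$, and form the frame
  $F_v=(v,\textsc{Frame}(Q_v))$.
\item Return the frame $F_v$ that minimizes $\Vol_Q(F_v)$.
\end{enumerate}

We prove by induction on $d$ that the returned frame $F$ has
$\Vol_S(F)\le\rho_d\,\Opt(S)$, where $\rho_d=1+O(\delta)$. This is clear if
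$d=1$ (with $\rho_1=1$) or if the procedure stops in Step~1. Otherwise, take
$v$ and $V$ from Lemmas~\ref{lem:edge} and~\ref{lem:reflect}. The sets $Q$
and $Q_v$ have the same width along every vector of $v^\perp$, and the last
$d-1$ vectors of $V$ form a frame of $v^\perp$. So the induction hypothesis
for $Q_v$ gives $\Vol_Q(F_v)\le\rho_{d-1}\Vol_Q(V)$. With
Lemma~\ref{lem:thin},
\[
  (1-2d\delta)^d\,\Vol_S(F)\le\Vol_Q(F)\le\Vol_Q(F_v)
  \le\rho_{d-1}\Vol_S(V)\le\rho_{d-1}(1+O(\delta))\,\Opt(S),
\]
which completes the induction. Taking $1/\delta=\lceil C/\eps\rceil$ for a
large enough constant $C=C(d)$, we get $\rho_d\le1+\eps$.

Both $Q$ and $G$ have $O(1/\eps^{d-1})$ elements, so the running time
satisfies $T_1(n)=O(1)$ and
\[
  T_d(n)=O(n)+O(1/\eps^{d-1})\cdot
  \Bigl(O(1/\eps^{d-1})+T_{d-1}\bigl(O(1/\eps^{d-1})\bigr)\Bigr).
\]
This gives $T_2(n)=O(n+1/\eps^2)$, then $T_3(n)=O(n+1/\eps^4)$, and in
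general $T_d(n)=O(n+1/\eps^{1+d(d-1)/2})$. One more pass over $S$ produces
the smallest box parallel to $F$ that contains $S$. As
$1/\eps^4\le1/\eps^{4.5}$, the main theorem of~\cite{BH01} is contained in
what we have proved:

\begin{theorem}\label{thm:main}
For any $n$ points in $\R^3$ and any $0<\eps\le1$, a box that contains the
points, and whose volume is at most $1+\eps$ times the minimum, can be
computed deterministically in $O(n+1/\eps^4)$ time. In $\R^d$, for fixed
$d\ge2$, the same is possible in $O(n+1/\eps^{1+d(d-1)/2})$ time.
\end{theorem}

\section{Conclusion}
\label{sec:end}

One basis of input points supplies both a small set of points and a small
set of edge directions, and this is all that is needed to approximate the
minimum-volume box. If Step~2 is skipped at every level, that is, if $Q=S$,
the correctness proof is unchanged. In $\R^3$ the procedure then examines
$O(1/\eps^2)\cdot O(1/\eps)$ frames, in $O(n/\eps^3)$ total time. So the
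argument also gives the second bound of~\cite{BH01}, without its $n\log n$
term.

We have aimed at a short proof. The constants are not optimized, and we make
no claim about practical performance. Two questions suggest themselves:
\begin{itemize}
\item Can an equally short self-contained argument reach the
  $O(n+1/\eps^3)$ bound that follows from optimal-size coresets and
  O'Rourke's algorithm?
\item Is a running time of $O(n+1/\eps^{O(d)})$ possible in $\R^d$?
\end{itemize}

\end{document}
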